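# Online Contracts with Submodular Rewards Are Constant-Competitive

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the online contract model of Lavi, Shachnai and Talgam-Cohen, agents arrive in adversarial order and may be dismissed but never rehired. Every retained agent must be given an incentive to work. They gave a 1/2-competitive algorithm for additive rewards, ruled out a constant ratio for XOS rewards, and left submodular rewards open. We give a 1/10-competitive algorithm for all monotone submodular rewards. It uses one random bit and value queries, and it fixes each contract at the moment of hiring. No algorithm beats $1/\sqrt6$, even for coverage rewards. For additive rewards we achieve 4/7, which disproves the claimed optimality of 1/2. We also obtain a constant ratio for agents with arbitrary action sets.

## 1. Introduction

### The model

We use the model of [LST]. Agents $1,\dots,n$ arrive one at a time, and $n$ is unknown. Agent $i$ has a cost $c_i\ge0$ for working. The reward $f:2^{[n]}\to\mathbb R_{\ge0}$ is monotone, with $f(\emptyset)=0$. Write $f(D\mid S)=f(S\cup D)-f(S)$. Unless stated otherwise, $f$ is submodular: $f(i\mid S)\ge f(i\mid T)$ whenever $S\subseteq T$.

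When agent $t$ arrives, the principal learns $c_t$ and may query $f$ on subsets of $[t]$. She then chooses a team $S_t\subseteq S_{t-1}\cup\{t\}$, where $S_0=\emptyset$.

Agents are paid shares of the reward. The least share that makes a member $i$ of team $S$ work is $c_i/f(i\mid S-i)$. The principal's utility is therefore

$$g(S)=(1-\alpha(S))f(S),\qquad \alpha(S)=\sum_{i\in S}\frac{c_i}{f(i\mid S-i)}.$$

Here $0/0=0$, and $g(S)=-\infty$ if a member with positive cost has zero marginal. Let $\mathrm{OPT}=\max_S g(S)$. An algorithm is *$\gamma$-competitive* if $\mathbb E\,g(S_n)\ge\gamma\,\mathrm{OPT}$ on every fixed input. Since $n$ is unknown, this must hold after every arrival.

### Previous results

Lavi, Shachnai and Talgam-Cohen [LST] give a 1/2-competitive algorithm for additive $f$ and show that randomization is necessary. Their Theorem 5.2 states that 1/2 is optimal. They show that no constant is possible for XOS rewards (maxima of additive functions), and they pose the submodular case as an open problem. To our knowledge it has remained open, even for coverage functions.

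Constant ratios are known in three neighboring settings.

- **Offline contracts.** Dütting, Ezra, Feldman and Kesselheim give constant approximations for submodular rewards, with binary actions [DEFK23] and with combinatorial actions [DEFK25].
- **Bayesian online contracts.** Dütting, Feldman, Gal-Tzur and Kesselheim [DFGK] obtain ratio 1/174 for submodular rewards, without dismissal. They assume that $f$, the costs and the arrival probabilities are known in advance, and they allow hired agents to shirk. If all hired agents must work, they show that no constant is possible in their model.
- **Online submodular maximization with preemption.** Constants are known for cardinality and matroid constraints [BFS, CHJKT], and for a knapsack with item sizes bounded away from the capacity [CJTW].

Our problem has no prior from which to set prices. It also has no fixed item sizes, since one new hire can make the required shares of earlier hires arbitrarily large.

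### New results

**Theorem 1 (main result).** There is a 1/10-competitive algorithm for monotone submodular rewards. It uses one biased random bit and $O(n^2)$ value queries. The guarantee holds with shares that are fixed at hiring and never renegotiated. At all times, working is a weakly dominant strategy for every team member, and the principal's utility is nonnegative.

**Theorem 2.** No algorithm has ratio above $1/\sqrt6\approx0.408$ for weighted coverage rewards, even with unlimited computation.

**Theorem 3.** For additive rewards there is a 4/7-competitive algorithm, and no algorithm has ratio above $e/(e+1)\approx0.731$.

Theorem 3 refutes Theorem 5.2 of [LST]; Section 4 identifies the gap in its proof. Together, Theorems 2 and 3 show that submodular rewards are strictly harder than additive ones.

Section 5 treats agents with many actions, another direction posed in [LST]. There, Theorem 4 gives a constant ratio in every coarse correlated equilibrium.

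## 2. Proof of the main theorem

Let

$$M=\max\bigl\{0,\ \max_i (f(\{i\})-c_i)\bigr\}.$$

This is the best utility of a team with at most one member. The algorithm **Solo** keeps such a team, paying its member the share $c_i/f(\{i\})$, and so earns $M$.

### The algorithm Team

**Team** maintains the current team $S$, the set $A$ of all agents ever hired, and $W=f(A)$. Initially $S=A=\emptyset$. When agent $i$ arrives, set

$$v_i=f(i\mid A),\qquad W_i=W+v_i.$$

Then perform three steps.

1. **Hire.** If $v_i>0$ and $c_i\le v_i^2/(6W_i)$, add $i$ to $S$ and $A$, set $W=W_i$, and promise $i$ the share $\sigma_i=v_i/(3W_i)$. Otherwise reject $i$.
2. **Retire.** Dismiss every $j\in S$ with $W_j\le W/e$.
3. **Prune.** While some $j\in S$ has $f(j\mid S-j)<v_j/2$, dismiss one such $j$.

The algorithm of Theorem 1 runs Team with probability 4/5 and Solo with probability 1/5.

The quantity $W$ takes the place of a prior. Each agent is paid for the *relative* growth of $W$ that she causes, so retirement keeps the total share bounded. Pruning preserves incentives. An agent may be pruned because of a newcomer who is later pruned as well, but Lemma 3 shows that such cascades lose little.

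Measuring marginals against all previously accepted elements is an idea from [BFS, CHJKT]. Paying twice the required share to create slack appears in [DEFK25, DFGK].

**Incentives.** After pruning, every $j\in S$ and $T\subseteq S-j$ satisfy

$$\sigma_j f(j\mid T)\ge\sigma_j f(j\mid S-j)\ge \frac{v_j^2}{6W_j}\ge c_j.$$

So working is weakly dominant, and

$$g(S)\ge(1-\sigma(S))f(S).\tag{1}$$

Here and below, $\sigma(\cdot)$, $v(\cdot)$ and $c(\cdot)$ denote sums over a set. For the rest of this section, $S$, $A$ and $W$ denote final values.

### Bounding the optimum

The first lemma is the Cauchy–Schwarz argument of [DEFK23], in the form used in [DFGK].

**Lemma 1.** Every team $T$ satisfies

$$g(T)\le f(T)-\Bigl(\sum_{i\in T}\sqrt{c_i}\Bigr)^2\le f(T)-c(T).$$

*Proof.* Assume $g(T)>-\infty$. Put $m_i=f(i\mid T-i)$ and $\alpha_i=c_i/m_i$. Submodularity gives $\sum_i m_i\le f(T)$. Hence

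$$\Bigl(\sum_i\sqrt{c_i}\Bigr)^2=\Bigl(\sum_i\sqrt{\alpha_im_i}\Bigr)^2\le\alpha(T)f(T).\qquad∎$$

**Lemma 2.** $\mathrm{OPT}\le\frac52W+\frac95M$.

*Proof.* If $M=0$, then Lemma 1 and subadditivity give $\mathrm{OPT}=0$. So assume $M>0$. Let $O$ be an optimal team and let $R=O\setminus A$. By monotonicity and submodularity, $f(O)\le W+v(R)$.

Put $\bar v=6M/5$ and $K=6(W+\bar v)$. For $i\in R$, write $v_i=u_i+d_i$ with $u_i=\min(v_i,\bar v)$. We claim that

$$c_i\ge d_i+u_i^2/K.\tag{2}$$

This is trivial if $v_i=0$. If $0<v_i\le\bar v$, then $d_i=0$, and (2) holds because $i$ was rejected and $W_i\le W+\bar v$. If $v_i>\bar v$, then $c_i\ge f(\{i\})-M\ge v_i-M$, so

$$c_i-d_i\ge\bar v-M=\bar v/6\ge\bar v^2/K.$$

This proves (2).

Let $U=\sum_{i\in R}u_i$. Apply (2) to every term of the expanded square:

$$\Bigl(\sum_{i\in R}\sqrt{c_i}\Bigr)^2=\sum_i c_i+\sum_{i\ne j}\sqrt{c_ic_j}\ \ge\ \sum_i d_i+\frac{U^2}{K}.$$

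Since $f(O)\le W+U+\sum_i d_i$, Lemma 1 gives

$$g(O)\le W+U-\frac{U^2}{K}\le W+\frac K4=\frac52W+\frac95M.\qquad∎$$

### Bounding the utility of Team

Suppose $W>0$, and let $B=\{j\in A:W_j\le W/e\}$. This set is disjoint from $S$. It is an initial segment of $A$ in arrival order, so $f(B)=v(B)\le W/e$. Also $v(A)=W$. Define

$$x=\frac{v(B)}W,\qquad y=\frac{v(B)+v(S)}W.$$

Then $0\le x\le\min(y,1/e)$ and $y\le1$.

**Lemma 3 (reward).** $f(S)\ge\frac12(1+y-2x)W$.

*Proof.* Every retired agent lies in $B$, because $W$ never decreases. So all agents of $A\setminus(B\cup S)$ were pruned. List them as $j_1,\dots,j_r$ in order of dismissal.

When $j_\ell$ was pruned, the rest of the team was contained in $A\setminus\{j_1,\dots,j_\ell\}$. By submodularity,

$$f\bigl(j_\ell\mid A\setminus\{j_1,\dots,j_\ell\}\bigr)<v_{j_\ell}/2.$$

The left sides telescope, giving $W-f(B\cup S)\le(1-y)W/2$. Finally, $f(S)\ge f(B\cup S)-f(B)$ and $f(B)=xW$. ∎

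Define $H(u)=\int_0^u\min(e,1/z)\,dz$. Thus $H(u)=eu$ for $u\le1/e$, and $H(u)=2+\ln u$ for $u\ge1/e$.

**Lemma 4 (shares).** $\sigma(S)\le\frac13(H(y)-ex)\le\frac23$.

*Proof.* For $j\in S$ let $I_j=\bigl((W_j-v_j)/W,\ W_j/W\bigr]$. These intervals are disjoint, lie in $(x,1]$, and have total length $y-x$. Since $W_j>W/e$, we have $W/W_j\le\min(e,1/z)$ for every $z\in I_j$. Therefore

$$3\sigma(S)=\sum_{j\in S}\int_{I_j}\frac W{W_j}\,dz\le\int_x^y\min(e,1/z)\,dz=H(y)-ex.$$

The inequality uses that $\min(e,1/z)$ is nonincreasing. Finally, $H(y)\le H(1)=2$. ∎

**Lemma 5.** $(1-\sigma(S))f(S)\ge\frac12(1-1/e)W\ge\frac5{16}W$.

*Proof.* The case $W=0$ is trivial. Otherwise, by Lemmas 3 and 4, the left side is at least $W\,\Psi(x,y)/6$, where

$$\Psi(x,y)=(1+y-2x)\bigl(3-H(y)+ex\bigr).$$

We show that $\Psi\ge3(1-1/e)$. For fixed $y$, $\Psi$ is a concave quadratic in $x$. So it suffices to check the endpoints of $[0,\min(y,1/e)]$.

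- **$x=0$.** The function $H$ is concave, so it lies below its tangent at 1; that is, $H(y)\le1+y$. Hence $\Psi\ge(1+y)(2-y)\ge2>3(1-1/e)$.
- **$x=y\le1/e$.** Here $\Psi=3(1-y)\ge3(1-1/e)$.
- **$x=1/e\le y$.** Here $\Psi=(1-2/e+y)(2-\ln y)$. Its derivative in $y$ is $1-\ln y-(1-2/e)/y\ge3-e>0$. So its minimum is at $y=1/e$, where it equals $3(1-1/e)$. ∎

**Proof of Theorem 1.** By (1) and Lemmas 5 and 2, the expected utility is at least

$$\frac45\cdot\frac5{16}W+\frac15M=\frac1{10}\Bigl(\frac52W+2M\Bigr)\ge\frac{\mathrm{OPT}}{10}.$$

Pruning scans the team once per arrival and once per pruned agent. Each scan takes $O(n)$ queries. The remaining properties were shown above. ∎

The same lemmas show that Team alone earns at least $(\mathrm{OPT}-2M)/8$. So randomness is needed only when a single agent can earn a substantial fraction of the optimum.

## 3. Hardness for coverage rewards

We prove Theorem 2. The set system adapts the hidden-element construction of Feldman, Norouzi-Fard, Svensson and Zenklusen [FNSZ]. The costs and the analysis of shares are specific to contracts.

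**The instance.** Fix integers $k\ge2$ and $L$, and put $\delta=2/(3k^2)$. Agents arrive in phases $j=k,k-1,\dots,1$. Phase $j$ consists of agents $(j,a)$ for $a\in[L]$, each of cost $\delta j$.

Take a finite probability space with independent events $Z_{j,a}$ of probability $1/j$. Separately, choose indices $h_1,\dots,h_k\in[L]$ independently and uniformly. Call the agents $(j,h_j)$ *special*, and let

$$U_j=\bigcap_{\ell>j}\overline{Z_{\ell,h_\ell}},\qquad\text{so that }\Pr(U_j)=j/k.$$

Agent $(j,a)$ covers $U_j\cap Z_{j,a}$. The reward of a team is $k$ times the probability of the union of its members' sets.

Let $P_j$ be the set covered by the special agent of phase $j$. The sets $P_1,\dots,P_k$ partition the space, each has reward 1, and $U_j=P_1\cup\dots\cup P_j$. Hiring exactly the special agents gives

$$\mathrm{OPT}\ge k\Bigl(1-\delta\frac{k(k+1)}2\Bigr)=\frac{2k-1}3.\tag{3}$$

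**The algorithm misses the special agents.** An algorithm with a positive ratio has $\mathbb E\,g(S_t)\ge0$ at all times. Lemma 1 gives $g(S_t)\le k-\delta|S_t|$, so $\mathbb E|S_t|\le k/\delta$.

Everything revealed up to the end of phase $j$ is independent of $h_j$. So the team at that time contains $(j,h_j)$ with probability at most $k/(\delta L)$. Since there is no rehiring, the final team contains some special agent with probability at most $k^2/(\delta L)$.

**Teams without special agents.** Let $T$ be such a team, with $n_j$ members from phase $j$. For $2\le\ell\le k+1$ put

$$r_\ell=\prod_{j\ge\ell}(1-1/j)^{n_j},\qquad\text{and let }F=\sum_{\ell=2}^k(1-r_\ell).$$

By independence, $T$ covers a fraction $1-r_\ell$ of $P_\ell$ for $2\le \ell\le k$. Hence $f(T)\le1+F$.

Add the members of $T$ from phases $k,\dots,2$ in arrival order, and let $r$ be the running product of their factors $1-1/j$. A phase-$j$ member has marginal $r$ when added. By submodularity, her share in $T$ is at least $\delta j/r$. Adding her increases $1/r$ by $1/((j-1)r)$, so her share is at least $\delta j(j-1)$ times this increase. Summing,

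$$\alpha(T)\ge\delta\sum_{j=2}^kj(j-1)\Bigl(\frac1{r_j}-\frac1{r_{j+1}}\Bigr)=2\delta\sum_{\ell=2}^k(\ell-1)\Bigl(\frac1{r_\ell}-1\Bigr).\tag{4}$$

Write $z_+=\max(z,0)$. For $u,\lambda\ge0$ and $0<r\le1$,

$$u(1/r-1)\ge\lambda(1-r)-(\sqrt\lambda-\sqrt u)_+^2.$$

For $u\le\lambda$ this is the inequality $u/r+\lambda r\ge2\sqrt{u\lambda}$. For $u>\lambda$ it follows from $1/r-1\ge1-r$. Moreover,

$$\sum_{u=1}^{\infty}(\sqrt\lambda-\sqrt u)_+^2\le\int_0^\lambda(\sqrt\lambda-\sqrt u)^2\,du=\frac{\lambda^2}6.$$

Apply these two bounds in (4), with $u=\ell-1$ and $\lambda=3F$. They give $\alpha(T)\ge3\delta F^2=2F^2/k^2$. Consequently,

$$g(T)\le1+\max_{F\ge0}F\Bigl(1-\frac{2F^2}{k^2}\Bigr)=1+\frac{2k}{3\sqrt6}.$$

Every team has utility at most $k$. So the algorithm's expected utility is at most $1+2k/(3\sqrt6)+k^3/(\delta L)$. Compare this with (3), and let $L\to\infty$ and then $k\to\infty$. ∎

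## 4. Additive rewards: beating 1/2

The instance behind Theorem 5.2 of [LST] has one agent whose share is nearly 1, followed by many tiny agents. The proof there splits into two cases, according to whether the large agent is kept. It uses the same expected number of hired tiny agents in both cases. However, a randomized algorithm can keep the large agent on some runs and collect tiny agents on the others. It can also move probability gradually from the first behavior to the second, as the algorithm below does.

In this section, $v_i=f(\{i\})$ and $\alpha_i=c_i/v_i$. Agents with $c_i\ge v_i$ do not affect OPT, and we ignore them. Call an agent *light* if $\alpha_i\le1/2$. For a set $X$ of light agents, define the fractional optimum

$$G(X)=\max_{z\in[0,1]^X}\Bigl(1-\sum_i\alpha_iz_i\Bigr)\sum_iv_iz_i.$$

The function $G$ is monotone. It is also subadditive, because restricting a maximizer to a subset can only increase the first factor.

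Order the light agents by nondecreasing $\alpha_i/v_i$, breaking ties by arrival, and denote this order by $\prec$. Define

$$\theta_i(X)=\alpha_i+\sum_{j\in X,\ j\prec i}\Bigl(\alpha_j+\frac{\alpha_i}{v_i}v_j\Bigr),\qquad P(X)=\{i\in X:\theta_i(X)<1\}.$$

This is a variant of the greedy rule of [LST].

**Lemma 6.** The set $P(X)$ can be maintained online as $X$ grows. Moreover, $g(P(X))\ge G(X)-\frac14\min\{M,G(X)\}$.

*Proof.* The values $\theta_i$ can only increase as $X$ grows, so $P(X+t)\subseteq P(X)+t$.

Adding $i$ to its predecessors in $X$ changes $g$ by $v_i(1-\theta_i(X))$. The values $\theta_i(X)$ are nondecreasing along $\prec$. Hence $P(X)$ is a prefix of $X$ of maximum utility.

Take a maximizer for $G(X)$, and replace it by the greedy fractional knapsack solution whose capacity is its total share. Neither factor decreases. So some maximizer is a prefix plus at most one fractional agent $j$.

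If $0<z_j<1$, the objective as a function of this coordinate is a quadratic with leading coefficient $-\alpha_jv_j$, and it is stationary at $z_j$. Rounding $z_j$ to the nearest integer gives a prefix and loses at most $\alpha_jv_j/4$. Since $j$ is light,

$$\alpha_jv_j\le(1-\alpha_j)v_j=g(\{j\})\le\min\{M,G(X)\}.\qquad∎$$

### The algorithm

Let $G_t$ be the value of $G$ on the light agents in $[t]$, and let $M_t$ be the best singleton utility in $[t]$. At the start, draw

$$\xi=\begin{cases}0&\text{with probability }3/7,\\ \text{uniform on }[0,4]&\text{with probability }1/7,\\ \infty&\text{with probability }3/7.\end{cases}$$

At time $t$ the algorithm is in one of two modes.

- **Solo mode**, if $G_t<\xi M_t$. Hold a best single agent.
- **Greedy mode**, otherwise. Hold $P(X)$, where $X$ is the set of light agents that arrived after the last time $s$ spent in solo mode. Set $s=0$ if there was no such time.

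By Lemma 6, only a move from greedy mode to solo mode could require rehiring. At such a move,

$$\xi M_{t-1}\le G_{t-1}\le G_t<\xi M_t.$$

So $M_t>M_{t-1}$, and the best single agent is the newcomer.

### The ratio is at least 4/7

Write $G=G_n$. A team with positive utility has at most one agent $i$ who is not light. If it has one, and $Y$ is the rest of the team, then

$$g(Y+i)\le(1-\alpha_i)v_i+\bigl(\tfrac12-\alpha(Y)\bigr)v(Y)\le M+\tfrac12g(Y).$$

Therefore

$$\mathrm{OPT}\le\max\{G,\ M+G/2\}.\tag{5}$$

In greedy mode, subadditivity gives $G(X)\ge G-G_s\ge G-\xi M$. By Lemma 6, the utility is at least $G-\xi M-M/4$. For finite $\xi$ this bound also holds in solo mode, where it is negative. For $\xi=\infty$ the utility is $M$. Averaging over $\xi$,

$$\mathbb E\,g(S_n)\ge\frac37M+\frac47\Bigl(G-\frac M4\Bigr)-\frac27M=\frac47G.$$

For a second bound, note that the utility is never negative. The final mode is solo with probability at least $\frac47-\frac{G}{28M}$. When $\xi=0$ the mode is always greedy, and the utility is at least $3G/4$. Hence

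$$\mathbb E\,g(S_n)\ge\frac47M-\frac G{28}+\frac37\cdot\frac{3G}4=\frac47\Bigl(M+\frac G2\Bigr).$$

Together with (5), these two bounds prove the ratio 4/7.

### No algorithm beats $e/(e+1)$

We adapt the corresponding bound for removable knapsack [HKM]. Fix integers $k\le K$ and a small $\varepsilon>0$. The first agent has value $\varepsilon^{-2}$ and share $1-\varepsilon^2$, so alone she yields utility 1. She is followed by $T=\min(T',K)$ small agents, each of value $1/k$ and share $\varepsilon$. Here $T'$ is geometric, with $\Pr(T'\ge j)=(k/(k+1))^j$ and mean $k$.

Consider a deterministic algorithm. A team containing both the first agent and a small agent has utility at most $1-1/\varepsilon$. Every team has utility at most $K/k$. Each value of $T$ has a positive probability that does not depend on $\varepsilon$. So for small $\varepsilon$, an algorithm that ever holds such a mixed team has negative expected utility.

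Otherwise, let $j$ be the index of the first small agent it hires, with $j=\infty$ if there is none. If $T<j$, its utility is at most 1. Conditioned on $T\ge j$, its utility is at most $(T-j+1)/k$, which has expectation at most $1+1/k$ by memorylessness.

So every algorithm, deterministic or randomized, earns at most $1+1/k$ in expectation. On the other hand, $\mathrm{OPT}\ge(1-K\varepsilon)\max(1,T/k)$, and

$$\mathbb E\max(1,T'/k)=1+\Bigl(\frac k{k+1}\Bigr)^k.$$

Let $\varepsilon\to0$, then $K\to\infty$, then $k\to\infty$. The ratio is at most $1/(1+1/e)$. This completes the proof of Theorem 3. ∎

## 5. Agents with many actions

We now consider an online version of the model of [DEFK25], and we allow arbitrary cost functions. The agents own disjoint finite sets of actions $E_i$. Agent $i$ chooses $X_i\subseteq E_i$ at cost $c_i(X_i)\ge0$, where $c_i(\emptyset)=0$. The reward $f$ is normalized, monotone and submodular on $\bigcup_iE_i$. With $X=\bigcup_iX_i$, agent $i$ gets $\sigma_if(X)-c_i(X_i)$, and the principal gets $(1-\sum_i\sigma_i)f(X)$.

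When an agent arrives, the principal learns her actions and costs, and either rejects her or fixes her share. Hired agents may be dismissed later. Only the final team plays and is paid. Members choose their actions freely and keep their shares even if they choose $\emptyset$. The benchmark OPT is the best utility over all offline contracts and all their pure Nash equilibria.

A *coarse correlated equilibrium* is a distribution over action profiles in which no agent gains in expectation by switching to a fixed choice. Pure and mixed Nash equilibria are special cases.

**Theorem 4.** There is an online algorithm with expected utility at least $\mathrm{OPT}/124$, whichever coarse correlated equilibrium the final team plays.

The algorithm enumerates the choices of each arriving agent, so we make no polynomial-time claim here. Offline constant guarantees for all coarse correlated equilibria appear in [DEFK25b].

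*Proof.* We again mix two algorithms.

**Team.** Now $A$ is a set of actions, initially empty, and $W=f(A)$. When $i$ arrives, call $D\subseteq E_i$ *eligible* if $v=f(D\mid A)>0$ and $c_i(D)\le v^2/(6(W+v))$.

If no set is eligible, reject $i$ and put $v_i=0$. Otherwise choose an eligible set $D_i$ with the largest marginal $v_i$, and add it to $A$. Set $W_i=W=f(A)$, and hire $i$ with share $\sigma_i=v_i/(3W_i)$. Retire agents as before, and do not prune.

We claim that Team earns at least $W/12$. Assume $W>0$, and define $x$ and $y$ as in Section 2. Without pruning, $y=1$ and $v(S)=(1-x)W$. The proof of Lemma 4 gives $1-\sigma(S)\ge(1+ex)/3$.

We bound the reward by the standard argument for utility games [V]. Let $X$ be drawn from the equilibrium, and write $X_{-i}=X\setminus E_i$. Agent $i\in S$ does not gain by switching to $D_i$, and $c_i(D_i)\le\sigma_iv_i/2$. Therefore

$$\mathbb E f(X_i\mid X_{-i})\ge\mathbb E f(D_i\mid X_{-i})-v_i/2\ge\mathbb E f(D_i\mid X)-v_i/2.$$

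Submodularity gives $\sum_{i\in S} f(X_i\mid X_{-i})\le f(X)$ and

$$\sum_{i\in S} f(D_i\mid X)\ge f\Bigl(\bigcup_{i\in S}D_i\Bigr)-f(X)\ge v(S)-f(X).$$

Summing over $S$ yields $\mathbb Ef(X)\ge v(S)/4$. So Team earns at least $(1+ex)(1-x)W/12$. This is at least $W/12$ because $0\le x\le1/e$.

**Solo.** Let $M_i$ be the supremum, over shares, of the principal's utility when $i$ acts alone and breaks ties against her. Let $M=\max_iM_i$. Solo keeps an agent with the largest $M_i$, at a share that guarantees $0.95M_i$.

**The optimum.** Fix offline shares $(\alpha_i)$ and a pure equilibrium $O=\bigcup_iO_i$ with positive utility. Put

$$R=\{i:\alpha_i\le1/2\},\qquad a=\sum_{i\in R}\alpha_i,\qquad F=f\Bigl(\bigcup_{i\in R}O_i\Bigr).$$

No agent gains by switching to $\emptyset$, so $c_i(O_i)\le\alpha_if(O_i\mid O_{-i})$. Also $\sum_{i\in R}f(O_i\mid O_{-i})\le F$. As in Lemma 1,

$$\Bigl(\sum_{i\in R}\sqrt{c_i(O_i)}\Bigr)^2\le aF.\tag{6}$$

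For $i\in R$ we also have $c_i(O_i)\le f(O_i)/2$. If $i$ acts alone with share $3/4$, every best response $D$ therefore satisfies $\frac34f(D)\ge\frac14f(O_i)$. It follows that $f(O_i)\le12M$.

For $i\in R$, let $u_i\le12M$ be the marginal of $O_i$ with respect to $A$ at the moment $i$ arrived. If $O_i$ was eligible, then $u_i\le v_i$. Otherwise $u_i^2\le6(W+12M)\,c_i(O_i)$. Let $U$ be the sum of $u_i$ over the agents in this second case. Then

$$F\le W+\sum_{i\in R}u_i\le2W+U.$$

By (6) and the AM–GM inequality,

$$U\le\sqrt{6(W+12M)\,aF}\le aF+\tfrac32(W+12M).$$

Combining the two bounds,

$$(1-a)F\le\tfrac72W+18M.\tag{7}$$

If $R$ contains every agent, (7) bounds the offline utility.

Otherwise exactly one agent $z$ lies outside $R$. We compare with a single-agent contract, following an idea of [DEFK25]. Put $\varepsilon=1-\alpha_z$ and $\tau=1-\varepsilon/2$. Let $D$ be any best response of $z$ acting alone with share $\tau$. Optimality of $D$ gives the first inequality below. The equilibrium condition and monotonicity give the second.

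$$\tau f(D)-c_z(D)\ge\tau f(O_z)-c_z(O_z),$$

$$\alpha_zf(O)-c_z(O_z)\ge\alpha_zf(D)-c_z(D).$$

Add them and use $f(O_z)\ge f(O)-F$ to get $\frac\varepsilon2f(D)\ge\frac\varepsilon2f(O)-F$. This holds for every best response $D$, and $1-\tau=\varepsilon/2$. Hence $\varepsilon f(O)\le2M+2F$. By (7), the offline utility is

$$(\varepsilon-a)f(O)\le(1-a)\,\varepsilon f(O)\le2M+2(1-a)F\le7W+38M.$$

In both cases,

$$\mathrm{OPT}\le7W+38M=84\cdot\frac W{12}+40\cdot0.95M.$$

Running Team with probability $84/124$, and Solo otherwise, proves the theorem. ∎

## 6. What remains open

Submodular rewards admit a constant competitive ratio, while XOS rewards do not [LST]. We have not determined the optimal constants. The optimal ratio lies in $[1/10,\ 1/\sqrt6]$ for submodular rewards and in $[4/7,\ e/(e+1)]$ for additive rewards.
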